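\documentclass{article}
\usepackage{amsthm,amsmath,amssymb}

\newcommand{\pp}{\hat{\varphi}}
\newcommand{\sat}{{\rm sat}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{A Lower Bound for Max-SAT on $t$-Satisfiable Formulas for Every $t$ and its Algorithmic Applications}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A CNF formula is $t$-satisfiable if any $t$ of its clauses can be satisfied together. Let $r_t$ be the largest fraction of clauses that can be satisfied in every such formula. Crowston, Gutin, Jones and Yeo ($t=2$) and Gutin, Jones, Scheder and Yeo ($t=3$) showed that, once a matching autarky is removed, one can satisfy $r_tm+\Omega(n)$ clauses, where $m$ and $n$ are the numbers of clauses and variables. We prove the bound $r_tm+\Omega(n+\sqrt m)$ for every fixed $t\ge2$. For $t=2$ we find the best coefficient of $\sqrt m$, and for $t=3$ we replace $\sqrt m$ by $m^{3/4}$, which is the best order. The proof also shows that $3/4-r_t=\Theta((\sqrt2-1)^t)$.

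It follows that, for every fixed $t\ge 2$, deciding whether $r_tm+k$ clauses can be satisfied has a kernel with $O(k)$ variables and $O(k^2)$ clauses. This answers questions from both papers. Fixed-parameter tractability was open for $t\ge4$, and the earlier kernels for $t=2,3$ had only an exponential bound on the number of clauses.
\end{abstract}

\section{Introduction}\label{sec:intro}

Consider a CNF formula $F=(V,C)$ with $n$ variables and $m$ clauses, counted with multiplicity, and write $\sat(F)$ for the largest number of clauses satisfied by one truth assignment. We call $F$ {\em $t$-satisfiable} if every set of at most $t$ of its clauses is satisfiable. Let $r_t$ be the infimum of $\sat(F)/m$ over such formulas. Lieberherr and Specker \cite{LS81} proved that $r_2=\pp=(\sqrt5-1)/2$. It is also known that $r_3=2/3$ \cite{LS82,KS}, and Kr\'al \cite{Kral} determined $r_4\approx0.6992$. Huang and Lieberherr \cite{HL} and Trevisan \cite{Tre} showed that $r_t$ tends to $3/4$. To our knowledge, $r_t$ has not been determined for any $t\ge5$.

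A formula is {\em expanding} if every set $X$ of variables meets at least $|X|$ clauses. Every formula can be reduced to an expanding one in polynomial time (Lemma \ref{lem:aut}). Crowston, Gutin, Jones and Yeo \cite{CGJY} proved that $\sat(F)\ge\pp m+(2-3\pp)n/2$ for expanding 2-satisfiable formulas. Gutin, Jones, Scheder and Yeo \cite{GJSY} proved that $\sat(F)\ge2m/3+0.0044n$ for expanding 3-satisfiable formulas, and asked for an improvement of the bound $r_tm$ for each $t$. Our main result is that for every $t\ge2$ there is $\gamma_t>0$ such that
$$\sat(F)\ge r_tm+\gamma_t(n+\sqrt m)$$
for every expanding $t$-satisfiable formula. The term $\sqrt m$ is new also for $t=2,3$, and in these two cases we determine the optimal dependence on $m$.

The proof in \cite{CGJY} is an induction specific to $t=2$, and the proof in \cite{GJSY} starts from an explicit product distribution attaining $r_3$. For $t=4$, product distributions no longer attain $r_t$ \cite{Kral}, and for larger $t$ the value to be attained is unknown. We express $r_t$ as the value of a game whose strategies are mixtures of product distributions. Without solving the game, we show that some optimal mixture has a component in which no variable is fixed. The gain comes from that component.

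Following Mahajan and Raman \cite{MR}, who introduced the case $t=2$, we consider the following problem for fixed $t$.

\begin{quote}
{\sc $t$-SAT-A($r_tm$)}\\
\emph{Instance:} A $t$-satisfiable CNF formula $F$ with $m$ clauses.\\
\emph{Parameter:} A nonnegative integer $k$.\\
\emph{Question:} Is $\sat(F)\ge r_tm+k$?
\end{quote}

Kernels with $O(k)$ variables and $2^{O(k)}$ clauses were obtained in \cite{CGJY} for $t=2$ and in \cite{GJSY} for $t=3$. The first paper leaves the parameterized complexity open for $t\ge4$, and the second asks whether there is a kernel with $O(k)$ variables for every $t$. We give such a kernel, and it has only $O(k^2)$ clauses.

Section \ref{sec:NT} contains notation and the description of $r_t$ by a game. In Section \ref{sec:MR} we derive the new bound from Lemma \ref{lem:key}, the statement about optimal mixtures. That lemma is proved in Section \ref{sec:ML}, together with the rate at which $r_t$ converges. Section \ref{sec:sharp} gives the sharp bounds for $t=2,3$, and Section \ref{sec:fpt} gives the kernels. We end with open problems.

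\section{Additional Terminology, Notation and Basic Results}\label{sec:NT}

We merge the copies of a clause into one clause with a positive integer {\em weight}, so $m=w(F)$ is the total weight. Clauses are non-empty and contain no variable twice, and every variable occurs in some clause. We write $m_{>t}$ for the total weight of the clauses with more than $t$ literals. The {\em incidence graph} of $F$ joins each clause to its variables. A {\em subformula} $F'=(V',C')$ consists of some clauses of $F$ and their variables, and $F\setminus F'$ is the subformula formed by the other clauses.

A {\em proper kernel} is an equivalent instance, computed in polynomial time, whose parameter is at most $k$ and whose size is bounded in terms of $k$. We use the following fact about matching autarkies.

\begin{lemma}[\cite{FKS,Sze}; see {\cite[Theorem 1]{CGJY}}]\label{lem:aut}
Given $F$, we can find in polynomial time a subformula $F'$ such that $F\setminus F'$ is expanding and $\sat(F)=w(F')+\sat(F\setminus F')$.
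\end{lemma}

From now on $t\ge2$ is fixed, $[t]=\{1,\dots,t\}$ and $h=\lfloor t/2\rfloor$. A {\em pattern} is a finite multiset $\tau$ of elements of $[t]$ whose sum is at least $t$. A {\em profile} is a map $q:[t]\to[0,1]$ with $q(v)+q(t+1-v)=1$ for all $v$. It is {\em interior} if it takes neither of the values 0 and 1. We put $q^\tau=\prod_{v\in\tau}q(v)$.

A {\em scheme} is a random profile with finitely many possible values. It is {\em $s$-feasible} if $\E q^\tau\le s$ for all patterns $\tau$. Let $s_t$ be the least $s$ for which an $s$-feasible scheme exists, and call an $s_t$-feasible scheme {\em optimal}. Only the finitely many patterns of size at most $t$ matter, because every pattern contains one of them. Hence the minimum exists, by compactness and Carath\'eodory's theorem.

The next two lemmas put ideas of Trevisan \cite{Tre} and Kr\'al \cite{Kral} into the form we need. These ideas are to rank literals by the cost of forcing them and, in Kr\'al's treatment of $r_4$, to go beyond a single product distribution.

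\begin{lemma}\label{lem:label}
The literals of a $t$-satisfiable formula can be given labels $v(\ell)\in[t]$, with $v(\ell)+v(\bar\ell)=t+1$, so that the labels of each clause form a pattern. Moreover, if $t$ is odd and $v(\ell)\le h$, then some $v(\ell)$ clauses force $\ell$ to be false.
\end{lemma}
\begin{proof}
Let $\rho(\ell)$ be the least number of clauses whose conjunction implies $\bar\ell$, or $\infty$ if there are no such clauses. By $t$-satisfiability, $\rho(\ell)+\rho(\bar\ell)>t$, and $\sum_{\ell\in c}\rho(\ell)\ge t$ for each clause $c$. Call $\ell$ {\em low} if $\rho(\ell)\le h$. A variable has at most one low literal. If $\ell$ is low, put $v(\ell)=\rho(\ell)$ and $v(\bar\ell)=t+1-\rho(\ell)$. The two literals of any other variable get the labels $\lceil t/2\rceil$ and $h+1$, in either order. This gives the last assertion.

A literal that is not low has label at least $\lceil t/2\rceil$. So we need only consider a clause with exactly one such literal $\ell$. Let $S$ be the sum of its other labels; then $\rho(\bar\ell)\le S+1$. If $\bar\ell$ is low, then $v(\ell)\ge t-S$. Otherwise $S\ge h$ and $v(\ell)\ge t-h$.
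\end{proof}

Given a labelling and a profile $q$, the {\em $q$-random assignment} sets the variables independently, making each literal $\ell$ false with probability $q(v(\ell))$. A clause with pattern $\tau$ is then false with probability $q^\tau$.

\begin{lemma}\label{lem:game}
We have $r_t=1-s_t$, and this number is algebraic.
\end{lemma}
\begin{proof}
Drawing $q$ from an optimal scheme and using the $q$-random assignment shows that $r_t\ge1-s_t$.

For the converse, the minimax theorem gives a distribution $\lambda$ on patterns of size at most $t$ such that $\sum_\tau\lambda_\tau q^\tau\ge s_t$ for every profile $q$. For each $a\le\lceil t/2\rceil$ take $N$ variables whose two literals have labels $a$ and $t+1-a$. Fix $\delta>0$ and draw $M=\lceil t/\delta^2\rceil N$ clauses independently. To draw a clause, choose $\tau$ from $\lambda$ and, for each $v\in\tau$, choose a uniformly random literal with label $v$.

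Under any assignment, the fractions of false literals with the various labels form a profile. So a random clause is false with probability at least $s_t$. By Hoeffding's inequality and a union bound over at most $2^{tN}$ assignments, with probability $1-o(1)$ as $N\to\infty$ every assignment falsifies at least $(s_t-\delta)M$ clauses. The expected number of cycles through at most $t$ clauses in the incidence multigraph, including double edges, is bounded independently of $N$. We can therefore destroy them all by deleting $o(M)$ clauses.

Suppose that what remains has a minimal unsatisfiable subformula with $j\le t$ clauses and $i$ variables. Its incidence graph is a tree. For a variable $x$, each value of $x$ is excluded by one of the branches of the tree at $x$, and two such branches are already unsatisfiable. By minimality, $x$ occurs exactly twice, with opposite signs. Counting edges gives $2i=i+j-1$, so $i=j-1$. Summing labels gives $(t+1)(j-1)\ge tj$, that is, $j>t$, a contradiction. So the remaining formula is $t$-satisfiable, and $r_t\le1-s_t+\delta$.

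Finally, Carath\'eodory's theorem bounds the number of profiles needed in a scheme. Thus $s_t$ is first-order definable in the real field, and it is algebraic by the Tarski--Seidenberg theorem.
\end{proof}

\section{New Lower Bound for $\sat(F)$}\label{sec:MR}

The bound rests on the following lemma, whose proof is deferred to the next section.

\begin{lemma}\label{lem:key}
For every $t\ge2$ we have $1/4<s_t<1/2$, and some optimal scheme takes an interior value with positive probability.
\end{lemma}

Fix such a scheme, with an interior value $q^\circ$ of probability $\pi>0$, and write $s=s_t$. Let $F$ be $t$-satisfiable and labelled as in Lemma \ref{lem:label}. A clause with pattern $\tau$ is {\em tight} if $\E q^\tau=s$ and {\em loose} otherwise. For $t=3$ these correspond to the hard and soft clauses of \cite{GJSY}.

Since $q^\circ$ is interior, a clause whose pattern properly contains another pattern is loose. In particular, tight clauses have at most $t$ literals. Every longer pattern contains one of size $t+1$, so there is $\delta>0$, depending only on the scheme, such that $\E q^\tau\le s-\delta$ for all loose clauses. We show next that tight clauses cannot cancel one another.

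\begin{lemma}\label{lem:parity}
Two distinct tight clauses on the same set of variables differ in the signs of exactly two variables.
\end{lemma}
\begin{proof}
Suppose they differ on at least three variables. Each of these has a literal with label greater than $t/2$, so one of the clauses contains two such literals and a third literal. That clause is loose.

Suppose they are $c\vee y$ and $c\vee\bar y$, and let $\sigma$ be the multiset of labels of $c$. Adding the two tightness equations gives $\E q^\sigma=2s$. If $\sigma$ has sum at least $t/2$, then two copies of $\sigma$ form a pattern, and
$$4s^2\le\E(q^\sigma)^2\le s.$$
This contradicts $s>1/4$. So the sum of $\sigma$ is less than $t/2$. It is also at least $(t-1)/2$, because $y$ or $\bar y$ has label at most $(t+1)/2$. Hence $t$ is odd and the sum is $h$. By Lemma \ref{lem:label}, at most $h$ clauses force $c$ to be false. With $c\vee y$ and $c\vee\bar y$ they form an unsatisfiable set of at most $h+2\le t$ clauses, a contradiction.
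\end{proof}

The next lemma adapts two known arguments to biased distributions: the sum-free set argument of Crowston et al.\ \cite{CFG} and the fourth moment argument of Alon et al.\ \cite{AGKSY}.

\begin{lemma}\label{lem:poly}
Let $G$ be a formula with $N$ variables, total weight $M$ and at most $t$ literals per clause. Suppose that clauses on the same set of variables have the same number of positive literals modulo $2$. Set the variables independently, each being true with a probability in $[\eta,1-\eta]$, where $\eta>0$. Then the falsified weight $g$ satisfies
$$\E g-\min g\ge\gamma\max\{N,\sqrt M\},$$
where $\gamma>0$ depends only on $t$ and $\eta$.
\end{lemma}
\begin{proof}
{\bf The term $N$.} First let $f$ be a multilinear polynomial of degree at most $t$ in $0/1$ variables, with integer coefficients, that depends on $N'$ variables. We claim that under the uniform distribution
\begin{equation}\label{eq:unif}
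\E f-\min f\ge N'/(t2^{t+1}).
\end{equation}
Write $f=\sum_S\hat f(S)\chi_S$ in the Fourier basis. The coefficients are multiples of $2^{-t}$. Regard the non-empty sets $S$ with $\hat f(S)\ne0$ as a family $\mathcal S$ of vectors over $\mathbb F_2$. A random vector in their span has expected size $N'/2$. Take one of size at least $N'/2$, and write it as $S_1+\dots+S_j$ with $S_i\in\mathcal S$ and $j$ minimum. Then $j\ge N'/(2t)$, the $S_i$ are linearly independent, and no other member of $\mathcal S$ lies in their span. Choose an assignment uniformly subject to $\hat f(S_i)\chi_{S_i}<0$ for all $i$. The mean of $f$ becomes $\E f-\sum_i|\hat f(S_i)|$, which proves (\ref{eq:unif}).

Now write $g$ as a polynomial in $0/1$ variables. If $S$ is maximal among the variable sets of clauses, the parity assumption shows that $\prod_{x\in S}x$ has a non-zero coefficient. Every variable lies in such a set. Generate the given distribution in two stages. First, independently leave each variable free with probability $2\eta$, and otherwise fix it at random with the appropriate bias. Then set the free variables uniformly. With probability at least $(2\eta)^t$ all of $S$ is free, and then its monomial keeps its coefficient. So the restricted polynomial depends on at least $(2\eta)^tN$ variables on average. Averaging (\ref{eq:unif}) gives $\E g-\min g\ge\eta^tN/(2t)$.

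{\bf The term $\sqrt M$.} Expand $g$ in the orthonormal basis of products of the functions $(x-\E x)/\sqrt{{\rm Var}\,x}$. Let $w_S$ be the weight of the clauses with variable set $S$, and $u_S$ the weight of those whose variable set properly contains $S$. By the parity assumption, the coefficient of $S$ has absolute value at least $\eta^tw_S-u_S$.

Let $M_i$ be the weight of the clauses with $i$ literals, put $K=2^{t+3}\eta^{-t}$, and choose $j$ maximizing $K^jM_j$. Then $M\le tK^tM_j$ and
$$\sum_{|S|=j}u_S\le2^t\sum_{i>j}M_i\le\eta^tM_j/4.$$
Hence the $j$-sets with $u_S\le\eta^tw_S/2$ carry at least half of the weight $M_j$. As $w_S^2\ge w_S$, we get ${\rm Var}\,g\ge\eta^{2t}M_j/8$.

Put $D=g-\E g$. The hypercontractive inequality for functions of degree at most $t$ on such a product space states that $\E D^4\le(9/\eta)^t(\E D^2)^2$ \cite[Theorem 10.21]{OD}. By H\"older's inequality,
$$\E g-\min g\ge\tfrac12\E|D|\ge\tfrac12(\E D^2)^{3/2}(\E D^4)^{-1/2}\ge\tfrac12(\eta/9)^{t/2}\sqrt{{\rm Var}\,g}.\qedhere$$
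\end{proof}

\begin{theorem}\label{thm:exp}
For every $t\ge2$ there is $\gamma_t>0$ such that every expanding $t$-satisfiable formula satisfies
$$\sat(F)\ge r_tm+\gamma_t\,(n+\sqrt m+m_{>t}).$$
\end{theorem}
\begin{proof}
Put $\Delta=\sat(F)-r_tm$, and let $L$ be the weight of the loose clauses. Let $f$ be the weight of all falsified clauses and $g$ the weight of the falsified tight clauses. By Lemma \ref{lem:game}, $\min f=sm-\Delta$.

Draw $q$ from the scheme and use the $q$-random assignment. Then $\E f\le sm-\delta L$. Writing $\E^\circ$ for expectation given $q=q^\circ$, we have
$$0\le\pi(\E^\circ f-\min f)\le\E f-\min f\le\Delta-\delta L.$$
Since $g\le f\le g+L$, it follows that
\begin{equation}\label{eq:gap}
L\le\Delta/\delta\qquad\mbox{and}\qquad\E^\circ g-\min g\le\Delta/\pi+\Delta/\delta.
\end{equation}
Let the tight clauses have $N$ variables and weight $M$. By Lemma \ref{lem:parity}, Lemma \ref{lem:poly} applies to them, so $N$ and $\sqrt M$ are $O(\Delta)$. The remaining variables occur only in loose clauses, and $F$ is expanding, so $n\le N+L$. Also $\sqrt m\le\sqrt M+L$ and $m_{>t}\le L$. All implied constants depend only on $t$.
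\end{proof}

Combining Theorem \ref{thm:exp} with Lemma \ref{lem:aut} gives our main result.

\begin{theorem}\label{thm:main}
Let $t\ge2$. In every $t$-satisfiable formula $F=(V,C)$ we can find, in polynomial time, a possibly empty subformula $F'=(V',C')$ of weight $m'$ such that
$$\sat(F)\ge r_tm+(1-r_t)m'+\gamma_t\left(|V\setminus V'|+\sqrt{m-m'}\right).$$
\end{theorem}

\section{Proof of Lemma \ref{lem:key}}\label{sec:ML}

The plan is as follows. The feasibility conditions bound how far a scheme can stray from the constant profile $1/2$ (Lemma \ref{lem:lower}). A scheme that strays little enough has an interior value (Lemma \ref{lem:crit}). For $5\le t\le7$, explicit schemes show that every optimal scheme strays little enough (Lemma \ref{lem:small}). For $t\ge8$, an optimal scheme that strays too far can be replaced by an interior one (Lemmas \ref{lem:large} and \ref{lem:splice}).

For $a\le\lceil t/2\rceil$ put $X_a=q(a)$ and $Z_a=1-X_a=q(t+1-a)$. A scheme is determined by $X_1,\dots,X_h$, and we call $1,\dots,h$ the {\em levels}. If $t$ is odd, then $X_{h+1}=Z_{h+1}=1/2$. A {\em body} is a possibly empty product $W=X_{a_1}\cdots X_{a_j}$ with all $a_i\le h$, and its {\em rank} is $\sum a_i$. A scheme is $s$-feasible if and only if
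\begin{description}
\item[(C1)] $\E Z_b^2\le s$ for all $b\le\lceil t/2\rceil$;
\item[(C2)] $\E WZ_b\le s$ for all $b\le\lceil t/2\rceil$ and all bodies $W$ of rank at least $b-1$;
\item[(C3)] $\E W\le s$ for all bodies $W$ of rank at least $t$.
\end{description}
Indeed, (C3) and (C2) are the conditions for patterns with no element and with one element greater than $h$. The other patterns reduce to (C1) by the Cauchy--Schwarz inequality.

Write $s=1/4+\eps$, $s_t=1/4+\eps_t$ and $d_a=X_a-1/2$. Put $\mu_a=\E d_a$, $e_a=(\E d_a^2)^{1/2}$ and $\sigma_a=(e_a^2-\mu_a^2)^{1/2}$. Then (C1) says that $e_a^2\le\mu_a+\eps$, and we put $y_a=\sqrt{\mu_a+\eps}$. We also have
\begin{equation}\label{eq:XZ}
\E X_aZ_b=\tfrac14+\tfrac12(\mu_a-\mu_b)-\E d_ad_b.
\end{equation}
At the last level, (C1) together with $\E X_hZ_{h+1}\le s$ for odd $t$, or $\E X_h^2\le s$ for even $t$, gives
\begin{equation}\label{eq:last}
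\mu_h\le2\eps,\ \ e_h^2\le3\eps\quad(t\mbox{ odd});\qquad
\mu_h+e_h^2\le\eps,\ \ e_h^2\le\eps\quad(t\mbox{ even}).
\end{equation}

\begin{lemma}\label{lem:lower}
We have $\eps_t\ge(\sqrt2-1)^t/6$.
\end{lemma}
\begin{proof}
Take an optimal scheme, so $\eps=\eps_t$. By (\ref{eq:last}), $\eps\ge0$ and $y_h^2\le3\eps$. From $\E Z_1\le s$ we get $y_1\ge1/2$. For $a<h$, the condition $\E X_aZ_{a+1}\le s$ and (\ref{eq:XZ}) give $y_a^2-y_{a+1}^2\le2\eps+2y_ay_{a+1}$. Hence $y_a\le y_{a+1}+(2y_{a+1}^2+2\eps)^{1/2}$, and so
$$y_a+\sqrt\eps\le(1+\sqrt2)(y_{a+1}+\sqrt\eps).$$
Thus $1/2\le(1+\sqrt2)^{h-1}(1+\sqrt3)\sqrt\eps$. The claim follows, since $2h-2\le t-2$.
\end{proof}

\begin{lemma}\label{lem:crit}
Let $t\ge5$. An $s$-feasible scheme takes an interior value with positive probability if
\begin{equation}\label{eq:crit}
\mu_3+3e_3^2+4.45\,\eps+1.4\sum_{a=4}^he_a^2<0.1375.
\end{equation}
\end{lemma}
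\begin{proof}
Write $X=X_1$, $d=d_3$ and $u=X^2-1/2$, and let
$$\Psi=u(1-2d)+3d^2-1.4X+1.$$
Minimizing over $d$ gives $\Psi\ge u-u^2/3-1.4X+1$. Three times this lower bound equals
$$(X-0.7)^2(2.53-1.4X-X^2)+0.028X+0.0103,$$
so $\Psi\ge0$. If $X=0$, the lower bound is $5/12$. If $d=1/2$, then $\Psi=1.75-1.4X$. If $d=-1/2$, then $\Psi=2X^2-1.4X+0.75$. In these three cases $\Psi\ge0.35$.

The condition $\E X_1^2Z_3\le s$ reads $\E u(1-2d)\le\mu_3+2\eps$, and $\E Z_1\le s$ reads $\E X\ge3/4-\eps$. Therefore
$$\E\Psi\le\mu_3+3e_3^2+3.4\eps-0.05.$$
Each of the events $X_1=1$, $X_2=1$ and $X_2=0$ has probability at most $s$, by the conditions on $X_1^t$, $X_2^t$ and $Z_2^2$. Also $\Pr(X_a\in\{0,1\})\le4e_a^2$. So the profile fails to be interior with probability at most
$$\E\Psi/0.35+3s+4\sum_{a=4}^he_a^2,$$
which is less than 1 by (\ref{eq:crit}).
\end{proof}

Our explicit schemes are {\em two-point} schemes: with probability $1-p$ we have $X_a=x_a^+$ for all $a$, and otherwise $X_a=x_a^-\le x_a^+$ for all $a$. In such a scheme every body has nonnegative covariance with every $X_b$. Hence
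\begin{equation}\label{eq:cov}
\E WZ_b\le\E W\cdot\E Z_b,\qquad\mbox{and so}\qquad\E X_aZ_b\le1/4\ \mbox{ if }\mu_a\le\mu_b.
\end{equation}
If $\theta_+,\theta_-\le1$ and $x_a^\pm\le\theta_\pm^a$ for every level $a$ in a body $W$ of rank at least $t$, then
\begin{equation}\label{eq:theta}
\E W\le(1-p)\theta_+^t+p\,\theta_-^t.
\end{equation}

\begin{lemma}\label{lem:small}
We have $\eps_5\le0.03$, $\eps_6\le0.018$ and $\eps_7\le0.008$.
\end{lemma}
\begin{proof}
Use the two-point schemes in the upper part of the table. In each of them the means $\mu_a$ decrease with $a$. By (\ref{eq:cov}), (\ref{eq:theta}) and $Z_1^2\le Z_1$, it suffices to check the quantities in the lower part, which are rounded up.
\begin{center}
\begin{tabular}{l|ccc}
 & $t=5$ & $t=6$ & $t=7$\\\hline
$p$ & 0.1 & 0.1 & 0.2\\
$x_1^+,\ x_1^-$ & 0.787, 0.117 & 0.8, 0.12 & 0.84, 0.35\\
$x_2^+,\ x_2^-$ & 0.622, 0 & 0.645, 0 & 0.71, 0.1\\
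$x_3^+,\ x_3^-$ & 0.5, 0.5 & 0.54, 0.15 & 0.59, 0.22\\
$\theta_+,\ \theta_-$ & 0.79, 0.2 & 0.815, 0.54 & 0.845, 0.61\\\hline
$\E Z_1$ & 0.28 & 0.268 & 0.258\\
$\E Z_2^2$ & 0.2286 & 0.2135 & 0.2293\\
$\E Z_3^2$ & 0.25 & 0.2627 & 0.2562\\
$\E X_1Z_2$ & 0.2795 & 0.2676 & 0.2579\\
$\E X_2Z_3$ & 0.2799 & 0.2671 & 0.2485\\
$\E X_1^2Z_3$ & 0.2795 & 0.2662 & 0.2506\\
right side of (\ref{eq:theta}) & 0.2770 & 0.2663 & 0.2524
\end{tabular}
\end{center}
For $t=5$, the index 3 is not a level and does not enter (\ref{eq:theta}). For $t=7$ we must also check (C2) with $Z_4=1/2$. It holds because $\E X_3=0.516$, $\E X_2^2\le\E X_1X_2<0.485$ and $\E X_1^3<0.483$.
\end{proof}

Now let $t\ge8$, so that $h\ge4$. Define
$$Y_3=\sqrt{0.025},\qquad Y_{a+1}=(\sqrt2-1+Y_a^2)\,Y_a.$$
Then $Y_{a+1}^2<Y_a^2/5$, and in particular $Y_4^2<0.005$. Put $\eps^*=Y_h^2$ for even $t$ and $\eps^*=Y_h^2/3$ for odd $t$, and let $0\le\eps\le\eps^*$. Let $\xi$ be $1/2$ with probability $4/5$ and $-2$ otherwise, so that $\E\xi=0$ and $\E\xi^2=1$. We use two-point schemes of the form
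\begin{equation}\label{eq:form}
X_1=\tfrac34+\tfrac15\xi,\qquad X_2=\tfrac35+\tfrac14\xi,\qquad X_a=\tfrac12+\mu_a+\sigma_a\xi\quad(3\le a\le h).
\end{equation}
A level $a\ge3$ is {\em standard} if $\mu_a=Y_a^2-\eps$ and $\sigma_a^2=Y_a^2-\mu_a^2$. In that case $0\le\mu_a\le Y_a^2$, $e_a=y_a=Y_a$, and (C1) holds at level $a$.

Suppose that $a$ and $a+1$ are standard, and let $\rho=Y_{a+1}/Y_a$. Then $\sigma_a\sigma_{a+1}\ge\rho Y_a^2(1-Y_a^2)$ and $\rho^2+2\rho-1=Y_a^2(\rho+\sqrt2+1)\ge2\rho Y_a^2$. So (\ref{eq:XZ}) gives
\begin{equation}\label{eq:step}
\E X_aZ_{a+1}\le\tfrac14+\tfrac12Y_a^2\left(1-\rho^2-2\rho(1-Y_a^2)\right)\le\tfrac14.
\end{equation}

\begin{lemma}\label{lem:large}
In {\rm(\ref{eq:form})}, let level $3$ be standard, and let $\mu_a\le\mu_3$ and $e_a\le Y_4$ for $a\ge4$. Assume those conditions in {\rm(C1)--(C3)} that have exactly two factors, both with index at least $3$. Then {\rm(\ref{eq:form})} is an $s$-feasible scheme, and both its values are interior.
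\end{lemma}
\begin{proof}
We have $0.156<\sigma_3<0.159$, so $x_3^+<0.61$ and $0<x_3^-<0.213$. For $a\ge4$ we have $0.3<X_a<0.57$. Thus both values are interior profiles. Using $X_1^2=0.6025+0.24\xi$, we compute
\begin{gather*}
\E Z_1=\E X_1Z_2=\tfrac14,\qquad\E Z_2^2=0.2225,\\
\E X_2Z_3=0.6(0.475+\eps)-0.25\sigma_3<s,\\
\E X_1^2Z_3=0.6025(0.475+\eps)-0.24\sigma_3<s.
\end{gather*}
Together with (\ref{eq:cov}) and the hypothesis, this gives (C1). It also gives (C2) when $W=X_1^2$ or $W$ has at most one factor.

For $b\ge3$ we have $\E X_b^2\le0.3$, so $\E X_aX_b\le\sqrt{0.6025\cdot0.3}<0.43$ for all $a$. Further,
$$\E X_1X_2=0.5,\quad\E X_1^3<0.5,\quad\E X_2^2=0.4225,\quad\E X_1^2X_2=0.4215,\quad\E X_1^4<0.421.$$
So every body $W\ne X_1^2$ with at least two factors has $\E W\le1/2$, and it has $\E W<0.43$ if its rank is at least 4. As $\E Z_b\le1/2+\eps$ by (C1), the rest of (C2) follows from (\ref{eq:cov}).

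For (C3), first let $W$ use only the levels $1,2,3$. Then (\ref{eq:theta}), with $\theta_+=0.86$ and $\theta_-=0.6$, gives $\E W<0.243$. Otherwise $W=X_aW'$, where $a\ge4$ and $W'$ has rank at least $t-h\ge4$. If $W'$ has one factor, the hypothesis applies. If it has more, then $\E W<0.57\cdot0.43<1/4$.
\end{proof}

\begin{lemma}\label{lem:splice}
For $t\ge8$ we have $\eps_t\le\eps^*$, and some optimal scheme takes an interior value with positive probability.
\end{lemma}
\begin{proof}
Take $\eps=\eps^*$ and make all levels $a\ge3$ standard. For odd $t$ we get $\mu_h=2\eps$, so $\E X_hZ_{h+1}=s$. For even $t$ we get $\mu_h=0$ and $e_h^2=\eps$, so $\E X_h^2=s$. The other two-factor conditions follow from (\ref{eq:cov}) and (\ref{eq:step}). By Lemma \ref{lem:large}, $\eps_t\le\eps^*$.

Now take $\eps=\eps_t$ and any optimal scheme, with parameters $\mu_a,\sigma_a,e_a,y_a$. By (\ref{eq:last}), $e_h\le Y_h$ and $y_h^2\le2Y_h^2<Y_{h-1}^2$.

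{\bf Case A:} {\em $y_a\le Y_a$ for all $a$ with $3\le a<h$.} Then $\mu_3+3e_3^2\le0.1-\eps$ and $\sum_{a\ge4}e_a^2\le0.00625$. As $\eps\le0.005$, the left side of (\ref{eq:crit}) is at most $0.126$, and Lemma \ref{lem:crit} applies.

{\bf Case B:} {\em $y_j>Y_j$ for some $j$ with $3\le j<h$.} Take the largest such $j$, and put $\hat\mu=Y_j^2-\eps$. Then $\hat\mu<\mu_j$, while $e_a\le Y_4$ and $\mu_a\le\hat\mu$ for all levels $a>j$. Form a new scheme (\ref{eq:form}) in which the levels $3,\dots,j$ are standard and the levels $a>j$ keep their old $\mu_a$ and $\sigma_a$. We check the two-factor conditions required by Lemma \ref{lem:large}.

Above level $j$, means and variances are unchanged and each covariance takes its largest possible value $\sigma_a\sigma_b$. So the conditions with both indices above $j$ still hold. The conditions on $X_aZ_b$ with $3\le b\le j$ follow from (\ref{eq:cov}) if $a\ge b$, and from (\ref{eq:step}) if $a=b-1$. Only the condition on $X_jZ_{j+1}$ remains. Its new value is $G(\hat\mu)$, where
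$$G(\mu)=(\tfrac12+\mu)(\tfrac12-\mu_{j+1})-\sigma_{j+1}\sqrt{\eps+\mu-\mu^2}.$$
By (C1) for the old scheme, the radicand is at least $\sigma_{j+1}^2$ at $\mu_{j+1}$ and at least $\sigma_j^2$ at $\mu_j$. So $G$ is defined and convex on $[\mu_{j+1},\mu_j]$, an interval that contains $\hat\mu$. Clearly $G(\mu_{j+1})\le1/4$. By the Cauchy--Schwarz inequality, $G(\mu_j)$ is at most the old value of $\E X_jZ_{j+1}$, which is at most $s$. Hence $G(\hat\mu)\le s$. By Lemma \ref{lem:large}, the new scheme is optimal and its values are interior.
\end{proof}

\noindent{\em Proof of Lemma \ref{lem:key}:}
Lemma \ref{lem:lower} gives $s_t>1/4$, and Lemma \ref{lem:game} gives $s_t\le1-r_2<1/2$. Take an optimal scheme.

We have $\Pr(X_1=0)\le\E Z_1\le s_t$ and $\Pr(X_1=1)\le\E X_1^t\le s_t$. So $0<X_1<1$ with positive probability, which settles $t=2,3$. It also shows that $\Pr(X_1\in\{0,1\})<2s_t$. For $t=4$ we have $s_4\le1-r_3=1/3$, and (\ref{eq:last}) gives $\Pr(X_2\in\{0,1\})\le4\eps_4\le1/3$. The two probabilities sum to less than 1.

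For $t=5$ we have $d_3=0$. By (\ref{eq:last}) and Lemma \ref{lem:small}, the left side of (\ref{eq:crit}) is, for $t=5,6,7$ respectively, at most
$$4.45\eps_5\le0.1335,\qquad7.45\eps_6\le0.1341,\qquad15.45\eps_7\le0.1236.$$
So Lemma \ref{lem:crit} applies. Lemma \ref{lem:splice} covers $t\ge8$.\qed

\medskip

The same estimates determine $3/4-r_t$ up to a constant factor.

\begin{theorem}\label{thm:rate}
For all $t\ge2$ we have $\frac16(\sqrt2-1)^t\le\frac34-r_t\le14(\sqrt2-1)^t$.
\end{theorem}
\begin{proof}
The lower bound is Lemma \ref{lem:lower}. Let $\rho_0=\sqrt2-1$. Since $\sum_aY_a^2\le1/32$, for $t\ge8$ we have
$$\eps_t\le Y_h^2\le0.025\,e^{1/(16\rho_0)}\rho_0^{2h-6}\le0.0291\,\rho_0^{t-7}\le14\rho_0^t.$$
For $5\le t\le7$ use Lemma \ref{lem:small}, and for $t\le4$ use $\eps_t<1/4$.
\end{proof}

\section{Sharp Bounds for $t=2$ and $t=3$}\label{sec:sharp}

The first proof combines the symmetrization of \cite{LS81} with the reduction to a complete graph that is familiar from proofs of Edwards' bound for {\sc Max-Cut} \cite{Edw}. Let $\kappa=(\sqrt5-2)/\sqrt{2\sqrt5}\approx0.1116$, and note that $\pp(1-\pp)=2\pp-1=\pp^3=\sqrt5-2$.

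\begin{theorem}\label{thm:two}
Every $2$-satisfiable formula has $\sat(F)\ge\pp m+\kappa\sqrt m-1/8$. For infinitely many $m$ there is one with $\sat(F)\le\pp m+\kappa\sqrt m+O(1)$.
\end{theorem}
\begin{proof}
Rename literals so that all unit clauses are positive. Shorten each clause to one positive literal if it has one, and to two negative literals otherwise. While two variables lie in no common clause, identify them. None of this increases $\sat(F)$ or changes $m$. We are left with $n$ variables and binary clauses of total weight $b\ge\binom n2$. We may assume $b>0$, since otherwise $\sat(F)=m$.

Let $p$ satisfy $A:=p(1-p)\ge1/5$. Choose $J\in\{\lfloor pn\rfloor,\lceil pn\rceil\}$ with mean $pn$, and make a uniformly random set of $J$ variables true. Since ${\rm Var}\,J\le1/4$, a binary clause is false with probability at most $p^2-(An-1/4)/(n(n-1))$. The last fraction decreases in the real variable $n\ge2$. We may thus replace $n$ by the positive root of $x(x-1)=2b$, which is at least $\sqrt{2b}+1/2$. This gives
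$$\sat(F)\ge pm+(1-p-p^2)b+A\sqrt{b/2}+A/4-1/8.$$

If $b\ge m/\sqrt5$, take $p=\pp$. Otherwise $m\ge3$, and we take $p=\pp+z$ with $z=\kappa/\sqrt m<0.065$. Then $A=\pp^3-\pp^3z-z^2>1/5$, and the bound becomes
$$\pp m+\kappa\sqrt m-\tfrac18+\left(\pp^3\sqrt{b/2}-\sqrt5zb\right)+\left(A/4-z^2b-(\pp^3+z)z\sqrt{b/2}\right).$$
The first bracket is nonnegative because $b<m/\sqrt5$. The second is at least $0.05-\kappa^2-(\pp^3+z)\kappa>0$.

For the second assertion, take $n$ unit clauses $(x_i)$ of weight $a=\lceil\pp n\rceil$, and all clauses $(\bar x_i\vee\bar x_j)$ with weight 1. Then $m=\sqrt5n^2/2+O(n)$ and $\sat(F)=\binom n2+\binom{a+1}2$. Hence
$$\sat(F)-\pp m=\tfrac12\left((a-\pp n)^2+a-\pp^2n\right)=\tfrac12\pp^3n+O(1)=\kappa\sqrt m+O(1).\qedhere$$
\end{proof}

\begin{theorem}\label{thm:three}
Every $3$-satisfiable formula has $\sat(F)\ge2m/3+\Omega(m^{3/4})$. For infinitely many $m$ there is one with $\sat(F)\le2m/3+O(m^{3/4})$.
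\end{theorem}
\begin{proof}
In Section \ref{sec:MR} use the constant scheme $(q(1),q(2),q(3))=(2/3,1/2,1/3)$. The tight patterns are $\{3\}$ and $\{1,2\}$; let their clauses have total weights $u$ and $b$. Denote the literals with label 3 by $x_i\in\{0,1\}$, and the variables whose literals have label 2 by $y_j\in\{-1,1\}$. By Lemma \ref{lem:parity}, each pair $x_i,y_j$ lies in at most one tight clause. Therefore
$$g=u+\sum_ic_ix_i+\tfrac12\sum_{i,j}a_{ij}x_iy_j,$$
where the $a_{ij}$ are integers, $\sum|a_{ij}|=b$ and $\sum c_i=b/2-u$.

Choosing the $y_j$ uniformly and each $x_i$ according to the sign of $c_i$ shows that $\E^\circ g-\min g\ge(u-b/2)/3$. By Littlewood's inequality \cite{Lit}, there are signs $\alpha_i,\beta_j$ with
$$-\sum a_{ij}\alpha_i\beta_j\ge2^{-1/2}\Big(\sum|a_{ij}|^{4/3}\Big)^{3/4}\ge2^{-1/2}b^{3/4}.$$
Choose a uniform sign $\zeta$, put $y_j=\zeta\beta_j$, and let $x_i=1$ with probability $(2+\zeta\alpha_i)/3$. This shows that $\E^\circ g-\min g\ge b^{3/4}/(6\sqrt2)$. The inequalities (\ref{eq:gap}) did not use expansion, and they now give $m^{3/4}\le(u+b)^{3/4}+L=O(\Delta)$.

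For the second assertion, let $n$ be even. Take $n$ unit clauses $(x_i)$ of weight $n/2$ and, for all $i,j\le n$, one of $(\bar x_i\vee y_j)$ and $(\bar x_i\vee\bar y_j)$ at random. An unsatisfiable subformula needs two binary clauses and two unit clauses, so the formula is 3-satisfiable. Here $m=3n^2/2$, and the falsified weight is $m/3+\frac12\sum a_{ij}x_iy_j$ with independent uniform signs $a_{ij}$. By Hoeffding's inequality and a union bound, for some choice of signs the sum is $O(n^{3/2})$ in absolute value for all $4^n$ assignments.
\end{proof}

\section{Parameterized Complexity Results}\label{sec:fpt}

\begin{theorem}\label{thm:kernel}
For every fixed $t\ge2$, the problem {\sc $t$-SAT-A($r_tm$)} has a proper kernel with $O(k)$ variables, $O(k^2)$ clauses and $O(k^2)$ occurrences of literals, all counted with multiplicity. It can be solved in time $2^{O(k)}$ plus a polynomial in the input size. The number of clauses in the kernel can be made less than $81(k+1/8)^2$ for $t=2$, and $O(k^{4/3})$ for $t=3$.
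\end{theorem}
\begin{proof}
Apply Lemma \ref{lem:aut}. Let $F^*=F\setminus F'$ have $n^*$ variables and weight $m^*$; it is expanding and $t$-satisfiable. Put
$$k^*=k-(m-m^*)+\lceil r_tm\rceil-\lceil r_tm^*\rceil.$$
Then $k^*\le k$, and $\sat(F)\ge r_tm+k$ if and only if $\sat(F^*)\ge r_tm^*+k^*$. Since $r_t$ is a fixed algebraic number, $k^*$ can be computed in polynomial time.

We may take $\gamma_t$ rational. If $k^*\le\gamma_t(n^*+\sqrt{m^*}+m^*_{>t})$, then the answer is {\sc yes} by Theorem \ref{thm:exp}, and we return a trivial {\sc yes}-instance. Otherwise $n^*$, $\sqrt{m^*}$ and $m^*_{>t}$ are all less than $k/\gamma_t$. Then $F^*$ has at most $tm^*+n^*m^*_{>t}=O(k^2)$ occurrences of literals, and we return $(F^*,k^*)$. Trying all assignments solves this instance in time $2^{O(k)}$.

For $t=2,3$ we also answer {\sc yes} whenever Theorem \ref{thm:two} or Theorem \ref{thm:three} allows it. As $\kappa^{-2}<81$, this gives the stated numbers of clauses.
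\end{proof}

\section{Discussion}

The term $n$ in Theorem \ref{thm:exp} has the right order for every $t$, as formulas consisting of unit clauses on distinct variables show. Its coefficient $\gamma_t$ is very small, and for $t=2,3$ the coefficients of $n$ in \cite{CGJY,GJSY} are better. Those papers also find a corresponding assignment in polynomial time, a question we have not addressed, since the kernel needs only the inequality.

By Theorems \ref{thm:two} and \ref{thm:three}, the guaranteed excess over $r_tm$, as a function of $m$ alone, has order $m^{1/2}$ for $t=2$ and $m^{3/4}$ for $t=3$. For $t\ge4$ we have shown that it is $\Omega(m^{1/2})$, and we do not know its true order. It would also be interesting to determine the algebraic numbers $r_t$ for $t\ge5$.

\end{document}
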